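\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{titlesec}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\titleformat{\section}{\normalsize\centering}{\thesection.}{1em}{}
\titleformat{\subsection}{\normalsize\centering}{\thesubsection.}{1em}{}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\pcf}{\operatorname{pcf}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\OR}{\mathrm{OR}}
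\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\LSA}{\mathsf{LSA}}
\newcommand{\ADR}{\mathsf{AD}_{\mathbb{R}}}
\newcommand{\Treg}{\Theta_{\mathrm{reg}}}
\newcommand{\rest}{\restriction}

\begin{document}
\title{\large\textbf{THREADABILITY AND THE POWER FUNCTION}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Trang obtained a model of ``$\ADR+\Theta$ is regular'' from a cardinal $\kappa=\kappa^\omega$ such that $\square(\alpha)$ fails for all regular $\alpha$ from $\kappa^+$ to $(2^\kappa)^+$. We remove the dependence on $2^\kappa$. However large $2^\kappa$ is, it suffices that $\square(\alpha)$ fail for the regular $\alpha$ between $\kappa$ and $\aleph_{\kappa^{+5}}$. The proof uses pcf theory to build an inner model in which $2^\kappa$ is small and the failures of square persist.
\end{abstract}

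Let $\gamma$ be a limit ordinal. A \emph{coherent sequence of length $\gamma$} is a sequence $\vec C=\langle C_\beta \mid \beta<\gamma,\ \beta\text{ limit}\rangle$ in which each $C_\beta$ is club in $\beta$ and $C_\beta\cap\xi=C_\xi$ whenever $\xi<\beta$ is a limit point of $C_\beta$. A \emph{thread} of $\vec C$ is a club $E\subseteq\gamma$ such that $E\cap\xi=C_\xi$ for all limit points $\xi<\gamma$ of $E$. A regular uncountable cardinal $\alpha$ is \emph{threadable} if all coherent sequences of length $\alpha$ have threads, that is, if $\square(\alpha)$ fails. We work in $\ZFC$ and write $\Treg$ for the theory ``$\mathsf{ZF}+\ADR+\Theta$ is regular''. Throughout, $\kappa$ is an uncountable cardinal.

Our starting point is the main theorem of \cite{Trang}.

\begin{theorem}[Trang {\cite[Theorem 0.2 and Remark 0.3]{Trang}}]\label{trang}
Suppose $\kappa^\omega=\kappa$ and every regular cardinal in $[\kappa^+,(2^\kappa)^+]$ is threadable.\footnote{The statement in \cite{Trang} quantifies over the cardinals in this interval, and the regular ones are meant. Its proof appeals to threadability only at regular cardinals. It is also applied there under $\PFA$ with no restriction on $2^{\aleph_2}$, although every ordinal of cofinality $\omega_1$ carries a coherent sequence with no thread.} Then, both in $V$ and in $V^{\Col(\omega,\kappa)}$, there is a transitive model of $\Treg$ containing $\RR\cup\OR$.
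\end{theorem}

The length of this interval has no bound in terms of $\kappa$. Given any fixed set of threadable cardinals, the theorem says nothing once $2^\kappa$ lies above that set. We show that a bounded part of the interval is always enough.

\begin{theorem}\label{main}
Suppose $\kappa^\omega=\kappa$ and every regular cardinal $\alpha$ with
\[
\kappa<\alpha<\min\{(2^\kappa)^{++},\ \aleph_{\kappa^{+5}}\}
\]
is threadable. Then there is a transitive model of $\Treg$ containing $\RR\cup\OR$. Moreover, if $G\subseteq\Col(\omega,\kappa)$ is $V$-generic, then in $V[G]$ every real belongs to an inner model of $\Treg$.
\end{theorem}

Theorem \ref{trang} is used only as a black box. The new ingredient is the following transfer theorem.

\begin{theorem}\label{transfer}
For every $\kappa$ there is a singular cardinal $\lambda=\lambda(\kappa)$ of cofinality $\kappa^{++}$, with $\lambda<\aleph_{\kappa^{+5}}$, for which the following holds. Suppose every regular cardinal in $(\kappa,\lambda^+]$ is threadable, and let $A\subseteq\lambda$. Then there is an inner model $W$ of $\ZFC$ such that $A\in W$ and
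\begin{enumerate}[(1)]
\item $W$ and $V$ agree on the cardinalities and cofinalities of all ordinals $\le\lambda$;
\item $W\vDash 2^{\kappa^+}\le\lambda$;
\item $W\vDash$ ``every regular cardinal in $(\kappa,\lambda^+]$ is threadable''.
\end{enumerate}
\end{theorem}

The paper is arranged as follows. Section \ref{secpcf} recalls the pcf theory we need and defines $\lambda(\kappa)$. Section \ref{sechulls} finds a small family of elementary hulls. Theorems \ref{transfer} and \ref{main} are proved in Section \ref{secmodel}. Section \ref{secquestions} records what remains open.

\begin{remark}\label{sharper}
The proof of Theorem \ref{main} uses threadability only for regular $\alpha$ with $\kappa<\alpha\le\min\{2^\kappa,\lambda(\kappa)\}^+$. If Shelah's pcf conjecture holds, then $\lambda(\kappa)=\aleph_{\kappa^{++}}$; see Remark \ref{pcfconj}.
\end{remark}

Following \cite{Trang}, call $X\prec H_\chi$ \emph{$\omega_2$-guessing} if, whenever $b\subseteq a\in X$ and $b\cap c\in X$ for all $c\in X$ of size less than $\omega_2$, there is $e\in X$ with $e\cap X=b\cap X$. Clause (2) below is the theory (T) of \cite{Trang} with the lower bound $2^{\aleph_2}$ on $\mu$ replaced by $\aleph_{\omega_7}$.

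\begin{corollary}\label{cor}
Each of the following implies that there is a transitive model of $\Treg$ containing $\RR\cup\OR$, whatever the value of $2^{\aleph_2}$.
\begin{enumerate}[(1)]
\item $2^{\aleph_0}\le\aleph_2$, and every regular cardinal in $[\aleph_3,\aleph_{\omega_7})$ is threadable.
\item For some cardinal $\mu\ge\aleph_{\omega_7}$, there are stationarily many $\omega_2$-guessing $X\prec H_{\mu^{++}}$ with $|X|=\aleph_2$, $\omega_2\subseteq X$ and $X^\omega\subseteq X$.
\item $2^{\aleph_0}=\aleph_2$, and $\PFA$ holds for posets of size less than $\aleph_{\omega_7}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Theorem \ref{main} with $\kappa=\aleph_2$.

We check by the usual argument (cf.\ \cite{Weiss}) that (2) implies (1). Countable closure gives $2^{\aleph_0}\le\aleph_2$. Let $\vec C$ be coherent of regular length $\alpha\in[\aleph_3,\aleph_{\omega_7})$. Take $X\ni\vec C$ as in (2) and let $\delta=\sup(X\cap\alpha)<\alpha$. By countable closure, the set $D$ of limit points of $C_\delta$ that lie in $X$ is cofinal in $\delta$. If $c\in X$ has size less than $\omega_2$, then $c\cap C_\delta=c\cap C_\beta\in X$ for all large $\beta\in D$. So there is $E\in X$ with $E\cap X=C_\delta\cap X$. By elementarity $E\cap\beta=C_\beta$ for all $\beta\in D$, and hence for cofinally many limit $\beta<\alpha$. Thus $E\cap\alpha$ is a thread.

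For (3), let $\lambda=\lambda(\aleph_2)$. By Lemma \ref{rich}, there are $\lambda$ sets of size $\aleph_3$ such that each countable subset of $\lambda$ is contained in one of them. So $\lambda^\omega=\lambda$, and $\alpha^\omega\le\lambda^+$ for $\alpha\le\lambda^+$. Todor\v cevi\'c's theorem \cite{Todorcevic}, in the local form quoted in \cite{BLSnairian}, says that $\PFA$ for posets of size at most $\alpha^\omega$ makes a regular $\alpha\ge\omega_2$ threadable. Now use Remark \ref{sharper}.
\end{proof}

Lower bounds from consecutive failures of square go back to Schimmerling \cite{Schimmerling}; see also Steel \cite{Steel}. To our knowledge, the best bound previously available from the hypothesis of Theorem \ref{main}, with $2^\kappa$ unrestricted, is that of Jensen, Schimmerling, Schindler and Steel \cite{JSSS}. It gives a sharp for a model with proper classes of strong and Woodin cardinals, which is weaker than $\Treg$. Sargsyan and Trang \cite{LSA} obtained the Largest Suslin Axiom ($\LSA$) from a configuration of failures of square that follows from $\PFA$. Our improvement is in the hypothesis of Theorem \ref{trang}, and we do not raise their bound for full $\PFA$. Blue, Larson and Sargsyan \cite{BLS} showed that threadability of all regular cardinals above $\omega_1$ is weaker than a Woodin limit of Woodin cardinals. So the conclusion of Theorem \ref{main} cannot be raised to that level.

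The difficulty in Theorem \ref{transfer} lies at $(\lambda^+)^W$. We need this ordinal to have cofinality greater than $\kappa$ in $V$, so that $V$ can supply threads for it. One could make it equal to $\lambda^+$ by putting $\lambda^+$ many collapsing maps into $W$, but arbitrary choices of these maps may code $\lambda^+$ many subsets of $\kappa$. Instead we close $W$ under two operations that involve no choices. One takes threads. The other takes the supremum of a sequence of functions of small cofinality, which is determined modulo bounded sets, and uses scales below $\lambda$ to extract from it a function that is determined exactly. Both operations commute with the collapses of suitable hulls, and pcf theory counts those hulls.

All the pcf theory is Shelah's, and Sections \ref{secpcf} and \ref{sechulls} adapt his arguments. Hulls that respect a condition on $V$-cofinalities were used to bound power sets in an inner model by Kennedy, Magidor and V\"a\"an\"anen \cite{KMV}. Lemma \ref{cover} is in the spirit of Silver's theorem and of its analogues for covering over $\mathrm{HOD}$, for which see \cite{BCGHP}.

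\section{BASIC FACTS ABOUT PCF THEORY}\label{secpcf}

A nonempty set $a$ of regular cardinals is \emph{progressive} if $|a|<\min a$. By a \emph{scale} we mean a sequence in a product of ordinals that is increasing and cofinal modulo bounded sets. For $N\prec H_\chi$ and an ordinal $\alpha$, let $\Ch_N(\alpha)=\sup(N\cap\alpha)$. The letter $\chi$ always denotes a large regular cardinal.

Let $\sigma$ be regular and uncountable. A structure $N$ is \emph{$\sigma$-presentable} if $|N|=\sigma$, $\sigma+1\subseteq N$, and $N$ is the union of a continuous increasing chain $\langle N_\xi\mid\xi<\sigma\rangle$ of elementary substructures of $H_\chi$ (with a fixed wellordering) such that $N_\xi\in N_{\xi+1}$ for all $\xi$. Every element of $H_\chi$ belongs to such an $N$.

\begin{theorem}[Shelah \cite{Shelah}; see \cite{AM}]\label{pcffacts}\leavevmode
\begin{enumerate}[{\rm (P1)}]
\item If $a$ is progressive, then $\pcf(a)$ includes $a$ and has a largest element. If $a$ is also an interval of regular cardinals, then so is $\pcf(a)$.
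\item If $a$ and $b$ are progressive and $b\subseteq\pcf(a)$, then $\pcf(b)\subseteq\pcf(a)$. Moreover, each member of $\pcf(b)$ lies in $\pcf(c)$ for some $c\subseteq b$ with $|c|\le|a|$.
\item Let $\sigma$ be regular and uncountable. Let $\langle\mu_\xi\mid\xi<\sigma\rangle$ be a continuous increasing sequence of cardinals above $\sigma$, with supremum $\mu$. Then for some club $C\subseteq\sigma$, the product $\prod_{\xi\in C}\mu_\xi^+$ has a scale of length $\mu^+$, and $\max\pcf\{\mu_\xi^+\mid\xi\in C\}=\mu^+$.
\item If $\sigma$ and $\sigma'$ are regular and $\sigma^+<\sigma'$, there is a sequence $\langle c_\delta\mid\delta<\sigma',\ \cf\delta=\sigma\rangle$ such that $c_\delta$ is club in $\delta$ of order type $\sigma$, and every club in $\sigma'$ includes some $c_\delta$.
\item Let $\sigma$ be regular and uncountable, and let $a$ be a set of regular cardinals with $0<|a|<\sigma<\min a$. There are a parameter $q_a$ and a set $F_a\subseteq\prod a$ of size at most $\max\pcf(a)$ such that, for all large $\chi$ and all $\sigma$-presentable $N\prec H_\chi$ with $q_a\in N$, we have $\Ch_N\rest a\in F_a$.
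\end{enumerate}
\end{theorem}

In (P5), $q_a$ consists of $a$ and a system of minimally obedient universal sequences for $a$. The set $F_a$ consists of the pointwise maxima of finitely many of their terms \cite[Section 5]{AM}.

For the rest of the paper, fix $\kappa$ and put
\[
\tau=\kappa^+,\qquad \rho=\tau^+=\kappa^{++},\qquad \nu=\tau^{+4}=\kappa^{+5}.
\]
Note that $\nu<\aleph_\nu$ and $\cf(\aleph_\nu)=\nu$. The next lemma is what the proof of Shelah's $\aleph_{\omega_4}$ bound gives for a set $b$ that need not be an interval.

\begin{lemma}\label{four}
Let $b$ be a nonempty set of at most $\tau$ regular cardinals above $\nu$. Then some regular cardinal in $(\nu,\aleph_\nu)$ is not in $\pcf(b)$.
\end{lemma}

\begin{proof}
Suppose otherwise. Take $\langle c_\delta\rangle$ from (P4) for $\sigma=\tau^+$ and $\sigma'=\tau^{+3}$. We build a continuous increasing sequence $\langle\mu_\xi\mid\xi<\tau^{+3}\rangle$ of cardinals in $(\nu,\aleph_\nu)$. For nonempty $Z\subseteq\tau^{+3}$, write $m(Z)=\max\pcf\{\mu_\zeta^+\mid\zeta\in Z\}$. At successor steps choose $\mu_{\xi+1}$ above all those values $m(c_\delta\cap\xi)$ that are defined and less than $\aleph_\nu$. This is possible because there are at most $\tau^{+3}$ of them.

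By (P3) there is a club $C\subseteq\tau^{+3}$ with $m(C)<\aleph_\nu$. Fix $\delta$ with $c_\delta\subseteq C$. Clearly $m(c_\delta)\ge\mu_\delta$. All the $\mu_\zeta^+$ lie in $\pcf(b)$ and $|b|<\cf\delta$, so (P2) gives $\xi<\delta$ with $m(c_\delta)=m(c_\delta\cap\xi)$. This value is at most $m(C)<\aleph_\nu$. It is therefore less than $\mu_{\xi+1}<\mu_\delta$, a contradiction.
\end{proof}

\begin{definition}\label{deflambda}
By recursion on $i<\rho$, define cardinals $\lambda_i$ and let $a_i$ be the set of regular cardinals in $(\nu,\lambda_i]$. Put $\lambda_0=\nu^+$ and $\lambda_{i+1}=(\max\pcf(a_i))^+$, and take suprema at limits. Let $\lambda=\lambda(\kappa)=\sup_{i<\rho}\lambda_i$.
\end{definition}

\begin{lemma}\label{lambdabound}
Each $a_i$ has size less than $\nu$, so the recursion is well defined. Moreover, $\cf\lambda=\rho$ and $\lambda<\aleph_\nu$.
\end{lemma}

\begin{proof}
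Let $b_i=\{\lambda_0\}\cup\{\lambda_{j+1}\mid j<i\}$, a set of size at most $\tau$. We show by induction that $\lambda_i<\aleph_\nu$ and $a_i\subseteq\pcf(b_i)$. This is clear for $i=0$. For limit $i$, use $\cf(\aleph_\nu)>\rho$ and the fact that $\lambda_i$ is singular, so that $a_i=\bigcup_{j<i}a_j$.

Suppose the claim holds at $i$. Then $|a_i|<\nu$, so $a_i$ is a progressive interval. By (P1) and (P2), $\pcf(a_i)$ is an interval of regular cardinals which begins at $\nu^+$ and is included in $\pcf(b_i)$. By Lemma \ref{four} its maximum is below $\aleph_\nu$. Hence $\lambda_{i+1}<\aleph_\nu$ and $a_{i+1}=\pcf(a_i)\cup\{\lambda_{i+1}\}\subseteq\pcf(b_{i+1})$.

Finally, the $\lambda_i$ increase strictly and $\rho<\cf(\aleph_\nu)$.
\end{proof}

\begin{remark}\label{pcfconj}
The pcf conjecture states that $|\pcf(a)|=|a|$ for progressive $a$. It implies by induction that $|a_i|\le\tau$ for all $i<\rho$, and so that $\lambda=\aleph_\rho$.
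\end{remark}

\section{COUNTING HULLS}\label{sechulls}

We need a stationary family of only $\lambda$ subsets of $\lambda$, together with control of the cofinalities of the hulls that realize them.

\begin{definition}\label{good}
A \emph{good hull} is an $X\prec(H_\chi,\in)$ such that $|X|=\tau$, $\tau+1\subseteq X$, and for every regular $\alpha\in X$ with $\alpha\ge\tau$, the set $X\cap\alpha$ includes a club in $\Ch_X(\alpha)$ of order type $\tau$.

A family $\mathcal S$ of subsets of a cardinal $\mu$ is \emph{rich on $\mu$} if, for all large $\chi$, every $p\in H_\chi$ belongs to a good hull $X\prec H_\chi$ with $X\cap\mu\in\mathcal S$.
\end{definition}

\begin{lemma}\label{meet}
Let $\sigma\ge\tau$ be regular and let $N\prec H_\chi$ be $\sigma$-presentable.
\begin{enumerate}[(a)]
\item For regular $\alpha\in N$ with $\alpha\ge\sigma$, the set $N\cap\alpha$ includes a club in $\Ch_N(\alpha)$ of order type $\sigma$. In particular, if $\sigma=\tau$ then $N$ is a good hull.
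\item If $Y\prec H_\chi$ is a good hull and $N\in Y$, then $X=N\cap Y$ is a good hull. For regular $\alpha\in X$ with $\alpha\ge\tau$, we have $\Ch_X(\alpha)=\sup(Y\cap\Ch_N(\alpha))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The case $\alpha=\sigma$ is trivial. If $\alpha>\sigma$ and $\alpha\in N_{\xi_0}$, then $\sup(N_\xi\cap\alpha)\in N_{\xi+1}\cap\alpha$ for all $\xi\ge\xi_0$. These suprema form the required club.

(b) Since $N\in Y$, we have $X\prec N$. Also $\tau+1\subseteq X$ and $|X|=\tau$. Let $\alpha\in X$ be regular with $\alpha\ge\tau$, and let $\sigma'=\min\{\alpha,\sigma\}\in Y$. There is a continuous increasing map $d:\sigma'\to N\cap\alpha$ with cofinal range: use (a), or the identity if $\alpha<\sigma$. We may take $d\in Y$. Let $E\subseteq Y\cap\sigma'$ be club in $\Ch_Y(\sigma')$ of order type $\tau$. Then $d[E]\subseteq X\cap\alpha$, and $d[E]$ is club in $\sup(Y\cap\Ch_N(\alpha))$. As $X\cap\alpha\subseteq Y\cap\Ch_N(\alpha)$, both claims follow.
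\end{proof}

\begin{lemma}\label{finite}
For $1\le n<\omega$ there is a rich family on $\tau^{+n}$ of size at most $\tau^{+n}$.
\end{lemma}

\begin{proof}
If $X$ is a good hull, then $X\cap\tau^+$ is an ordinal. This gives the case $n=1$.

Let $\mathcal S$ be rich on $\sigma=\tau^{+n}$ with $|\mathcal S|\le\sigma$. Fix surjections $e_\beta:\sigma\to\beta$ for $\sigma\le\beta<\sigma^+$. Given $p$, take a $\sigma$-presentable $N\ni p$ and let $\beta=N\cap\sigma^+$. Take a good hull $Y$ containing $p$, $N$ and $e_\beta$, with $Y\cap\sigma\in\mathcal S$. Then $N\cap Y$ is a good hull containing $p$, and $N\cap Y\cap\sigma^+=e_\beta[Y\cap\sigma]$. So the sets $e_\beta[w]$, for $w\in\mathcal S$ and $\sigma\le\beta<\sigma^+$, form a rich family on $\sigma^+$.
\end{proof}

\begin{lemma}\label{rich}
There is a rich family on $\lambda$ consisting of at most $\lambda$ sets of size $\tau$.
\end{lemma}

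\begin{proof}
By Lemma \ref{finite}, let $\mathcal S_0$ be rich on $\nu$ with $|\mathcal S_0|\le\nu$. Let $r$ be a tuple listing
\begin{itemize}
\item the sequences $\langle\lambda_i\mid i<\rho\rangle$ and $\langle q_{a_i}\mid i<\rho\rangle$, where $q_{a_i}$ comes from (P5) with $\sigma=\nu$;
\item surjections $e_\beta:|\beta|\to\beta$, for $\beta<\lambda$;
\item continuous increasing cofinal maps $c_\beta:\nu\to\beta$, for $\beta<\lambda$ of cofinality $\nu$;
\item a surjection $k$ from $\nu$ onto the set of cardinals in $(\nu,\lambda)$.
\end{itemize}
For large $\chi$, consider all pairs $(N,Y)$ such that $N\prec H_\chi$ is $\nu$-presentable, $Y\prec H_\chi$ is a good hull, $N\in Y$, $r\in N\cap Y$, and $Y\cap\nu\in\mathcal S_0$. By Lemma \ref{meet}, the sets $N\cap Y\cap\lambda$ form a rich family on $\lambda$. It remains to count them.

The \emph{code} of such a pair is $(w,\Ch_N\rest a_i)$, where $w=Y\cap\nu$ and $i=\sup(w\cap\rho)<\rho$. Since $\rho\subseteq N$, we have $q_{a_i}\in N$. By (P5), the number of codes is at most
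\[
\nu\cdot\sum_{i<\rho}\max\pcf(a_i)=\lambda .
\]
We show that the code determines $X\cap\lambda$, where $X=N\cap Y$.

First, $X\cap\nu=w$, $X\cap\lambda\subseteq\lambda_i$, and the cardinals in $X\cap(\nu,\lambda)$ are exactly the members of $k[w]$. Let $\alpha\in k[w]$ be regular, so that $\alpha\in a_i$. The ordinal $\beta=\Ch_N(\alpha)$ lies in $Y$ and has cofinality $\nu$. By Lemma \ref{meet}(b),
\[
\Ch_X(\alpha)=\sup(Y\cap\beta)=c_\beta(\sup w).
\]
Thus the code determines $\Ch_X(\alpha)$.

Now let $X$ and $X'$ come from pairs with the same code. We prove $X\cap\alpha=X'\cap\alpha$ by induction on $\alpha\in k[w]\cup\{\nu,\lambda\}$. For $\alpha=\nu$ both sides equal $w$. If $\alpha$ is a limit cardinal and $\beta\in(X\cup X')\cap[\nu,\alpha)$, then $|\beta|^+\in k[w]\cap\alpha$, and the induction hypothesis applies.

Finally let $\alpha=\mu^+>\nu$. Then $\mu\in k[w]\cup\{\nu\}$. The sets $X\cap\alpha$ and $X'\cap\alpha$ include clubs in their common supremum, which has uncountable cofinality. So $X\cap X'\cap\alpha$ is cofinal in both. For $\beta\ge\mu$ in this intersection,
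\[
X\cap\beta=e_\beta[X\cap\mu]=e_\beta[X'\cap\mu]=X'\cap\beta .\qedhere
\]
\end{proof}

\section{THE LOWER BOUND}\label{secmodel}

In this section we build $W$ and prove Theorems \ref{transfer} and \ref{main}. Cofinalities are computed in $V$ unless we say otherwise.

\subsection{TWO CANONICAL OPERATIONS}

The first lemma is standard; cf.\ \cite{Schimmerling}.

\begin{lemma}\label{threads}
Let $\vec C$ be a coherent sequence of length $\gamma$, where $\sigma=\cf\gamma>\omega$. Then $\vec C$ has at most one thread. If $\sigma$ is threadable, then $\vec C$ has a thread.
\end{lemma}

\begin{proof}
Two threads have cofinally many common limit points, so they are equal.

Let $\langle\gamma_\xi\mid\xi<\sigma\rangle$ be a continuous increasing sequence of limit ordinals cofinal in $\gamma$. For limit $\xi<\sigma$, let $D_\xi$ be the set of $\zeta<\xi$ such that $\gamma_\zeta$ is a limit point of $C_{\gamma_\xi}$. This set is closed in $\xi$, and it is unbounded if $\cf\xi>\omega$. For limit $\zeta\in D_\xi$ we have $D_\zeta=D_\xi\cap\zeta$. Replace each bounded $D_\xi$ by a cofinal subset of $\xi$ of order type $\omega$. The result is a coherent sequence of length $\sigma$; let $D$ be its thread.

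Let $Z$ be the set of limit points $\xi<\sigma$ of $D$ with $\otp(D\cap\xi)>\omega$. For $\xi\in Z$ no replacement was made, so $D\cap\xi=D_\xi$. Hence $C_{\gamma_\zeta}=C_{\gamma_\xi}\cap\gamma_\zeta$ for $\zeta<\xi$ in $Z$, and $\bigcup_{\xi\in Z}C_{\gamma_\xi}$ is a thread of $\vec C$.
\end{proof}

For a limit ordinal $\delta$ and $f,f':\delta\to\OR$, write $f\le^*f'$ if $f(i)\le f'(i)$ for all large $i<\delta$.

\begin{definition}\label{deflimit}
Let $\gamma$ and $\delta$ be limit ordinals. A \emph{$(\gamma,\delta)$-chain} is a sequence $\vec f=\langle f_\beta\mid\beta<\gamma\rangle$ of functions from $\delta$ to $\OR$ such that $f_\beta\le^*f_{\beta'}$ whenever $\beta<\beta'$.

A function $f:\delta\to\OR$ is a \emph{limit} of $\vec f$ if there are a club $c\subseteq\gamma$ of order type $\cf\gamma$ and an ordinal $k<\delta$ such that, for all $i\in[k,\delta)$, the sequence $\langle f_\beta(i)\mid\beta\in c\rangle$ is nondecreasing with supremum $f(i)$.
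\end{definition}

If $f$ is a limit of $\vec f$, then $f_\beta\le^*f$ for all $\beta<\gamma$.

\begin{lemma}\label{limits}
Let $\vec f$ be a $(\gamma,\delta)$-chain with $\cf\gamma<\cf\delta$. For every club $c\subseteq\gamma$ of order type $\cf\gamma$, the pointwise supremum of $\{f_\beta\mid\beta\in c\}$ is a limit of $\vec f$. Any two limits of $\vec f$ agree on a final segment of $\delta$.
\end{lemma}

\begin{proof}
Let $c,c'$ be two such clubs. Since $|c\cup c'|<\cf\delta$, the map $\beta\mapsto f_\beta(i)$ is nondecreasing on $c\cup c'$ for all large $i<\delta$. For these $i$, its suprema over $c$ and over $c'$ agree.
\end{proof}

A limit is determined only up to a bounded set. The next definition removes this ambiguity. An \emph{array} is an ordinal-valued function $g$ whose domain is a set of triples of ordinals. We read $g(i,\alpha,j)$ as $0$ outside the domain. For $f:\delta\to\OR$, define $f^g:\delta\to\OR$ by
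\[
f^g(j)=\min_{k<\delta}\ \sup_{k\le i<\delta}\ g(i,f(i),j).
\]
If $f$ and $f'$ agree on a final segment of $\delta$, then $f^g=(f')^g$.

\begin{definition}\label{predicate}
Let $\theta$ be an ordinal. A \emph{$\theta$-input} is a tuple $u$ of one of the following two kinds.
\begin{enumerate}[(a)]
\item $u=(0,\vec C)$, where $\vec C$ is a coherent sequence of length $\gamma\le\theta$ and $\cf\gamma>\kappa$. Here $\val(u)$ is the thread of $\vec C$ if there is one, and $\emptyset$ otherwise.
\item $u=(1,(\vec f,g))$, where $g$ is an array and $\vec f$ is a $(\gamma,\delta)$-chain with $\gamma,\delta\le\theta$ and $\cf\gamma\le\kappa<\cf\delta$. Here $\val(u)=f^g$, where $f$ is any limit of $\vec f$.
\end{enumerate}
Let $P_\theta$ be the class of pairs $(u,z)$ such that $u$ is a $\theta$-input and $z\in\val(u)$.
\end{definition}

By Lemmas \ref{threads} and \ref{limits}, $\val(u)$ is well defined. It does not depend on $\theta$.

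\subsection{THE MODEL $W$ AND CONDENSATION}

Until Theorem \ref{transfer} is proved, assume that every regular cardinal in $(\kappa,\lambda^+]$ is threadable. Fix $A\subseteq\lambda$ and let $\theta=\lambda^+$. Let $\langle y_\xi\mid\xi<\lambda\rangle$ enumerate a rich family on $\lambda$, as given by Lemma \ref{rich}.

Let $I=\{i<\rho\mid\cf i=\omega_1\}$, a stationary subset of $\rho$. For $i\in I$, use (P3) to fix a cofinal set $d_i\subseteq i$ and a scale $\langle g^i_\alpha\mid\alpha<\lambda_i^+\rangle$ in $\prod_{j\in d_i}\lambda_j^+$. Define an array $g_*$ by
\[
g_*(i,\alpha,j)=g^i_\alpha(j)\qquad(i\in I,\ \alpha<\lambda_i^+,\ j\in d_i).
\]

Choose $B\subseteq\lambda$ so that $L[B]$ contains $A$, $g_*$, $\langle\lambda_i\mid i<\rho\rangle$ and $\langle y_\xi\mid\xi<\lambda\rangle$. We also require that for each limit $\beta\le\lambda$ it contain a bijection from $|\beta|$ onto $\beta$ and a cofinal map from $\cf\beta$ to $\beta$. All this information can be coded into one subset of $\lambda$. Let
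\[
W=L[B,P_\theta].
\]
Then $W$ satisfies $\ZFC$ in the language with a predicate for $P_\theta\cap W$, and it satisfies clause (1) of Theorem \ref{transfer}. For a $\theta$-input $u$, the set $\val(u)$ consists of ordinals or of pairs of ordinals. So by separation,
\begin{equation}\label{closed}
\text{if $u\in W$ is a $\theta$-input, then $\val(u)\in W$.}\tag{$*$}
\end{equation}

\begin{lemma}[Condensation]\label{condensation}
Let $\eta>\theta$, and let $X\prec H_\chi$ be a good hull containing $\theta$, $\eta$ and $B$. Let $\pi:H\to H_\chi$ invert the transitive collapse of $X$, and let $\pi(\bar\theta,\bar\eta,\bar B)=(\theta,\eta,B)$. Then
\[
\pi^{-1}\big(L_\eta[B,P_\theta]\big)=L_{\bar\eta}[\bar B,P_{\bar\theta}].
\]
\end{lemma}

\begin{proof}
Definition \ref{predicate} is absolute to $H_\chi$. So the left side is $L_{\bar\eta}[\bar B,Q]$, where $Q=\{v\in H\mid\pi(v)\in P_\theta\}$. It suffices to show that $Q=P_{\bar\theta}\cap H$.

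We first compare cofinalities. Let $\gamma\in H$ be a limit ordinal and let $\alpha=\cf\pi(\gamma)$. Since $X$ contains an increasing cofinal map from $\alpha$ to $\pi(\gamma)$, the cofinality of $\gamma$ in $V$ is that of $\otp(X\cap\alpha)$. As $X$ is good,
\[
\cf\gamma=\alpha\ \text{ if }\alpha\le\kappa,\qquad\quad \cf\gamma=\tau\ \text{ if }\alpha>\kappa.
\]
In particular $\cf\gamma\le\kappa$ if and only if $\cf\pi(\gamma)\le\kappa$. The other conditions in the definition of an input are absolute for transitive models. Hence $u\in H$ is a $\bar\theta$-input if and only if $\pi(u)$ is a $\theta$-input. It remains to show that $\val(u)=\pi^{-1}(\val(\pi(u)))$ for such $u$.

Suppose $u=(0,\vec C)$. The length of $\pi(\vec C)$ has cofinality in $(\kappa,\lambda^+]$, so $\pi(\vec C)$ has a thread $E$ by Lemma \ref{threads}. Being unique, $E$ lies in $X$. Then $\pi^{-1}(E)$ is a thread of $\vec C$. The length of $\vec C$ has cofinality $\tau$, so this is the only thread of $\vec C$ in $V$. Thus $\val(u)=\pi^{-1}(E)$.

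Suppose $u=(1,(\vec f,g))$, where $\vec f$ is a $(\gamma,\delta)$-chain. By Lemma \ref{limits} and elementarity, there are $f,c,k\in H$ such that $\pi(c)$ and $\pi(k)$ witness that $\pi(f)$ is a limit of $\pi(\vec f)$. The order type of $\pi(c)$ is $\cf\pi(\gamma)\le\kappa$, which is fixed by $\pi$ and equals $\cf\gamma$. So $c$ and $k$ witness in $V$ that $f$ is a limit of $\vec f$. The definition of $f^g$ is absolute, and therefore
\[
\val(u)=f^g=\pi^{-1}\big(\pi(f)^{\pi(g)}\big)=\pi^{-1}(\val(\pi(u))).\qedhere
\]
\end{proof}

\begin{lemma}\label{small}
$W\vDash 2^\tau\le\lambda$.
\end{lemma}

\begin{proof}
For $y\subseteq\lambda$, let $B_y=\{\otp(y\cap\beta)\mid\beta\in B\cap y\}$. For $\bar\theta\le\theta$, the class $P_{\bar\theta}$ is obtained from $P_\theta$ by keeping the inputs whose ordinals $\gamma$ and $\delta$ are at most $\bar\theta$. So the function
\[
(\xi,\bar\eta,\bar\theta)\mapsto L_{\bar\eta}[B_{y_\xi},P_{\bar\theta}]\qquad(\xi<\lambda,\ \ \bar\eta,\bar\theta<\rho)
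\]
belongs to $W$. The union $U$ of its values has cardinality at most $\lambda$ in $W$.

Let $x\subseteq\tau$ be in $W$, say $x\in L_\eta[B,P_\theta]$ with $\eta>\theta$. Take a good hull $X$ containing $x$, $\theta$, $\eta$ and $B$, with $X\cap\lambda=y_\xi$ for some $\xi$. In the notation of Lemma \ref{condensation}, $\bar B=B_{y_\xi}$ and $\bar\eta,\bar\theta<\tau^+=\rho$. Since $\tau+1\subseteq X$, we have $x=\pi^{-1}(x)\in L_{\bar\eta}[\bar B,P_{\bar\theta}]$. Thus $x\in U$.
\end{proof}

\subsection{WEAK COVERING AT $\lambda$}

\begin{lemma}\label{cover}
The ordinal $(\lambda^+)^W$ has cofinality greater than $\kappa$.
\end{lemma}

\begin{proof}
Let $\gamma=(\lambda^+)^W\le\theta$, and suppose $\cf\gamma\le\kappa$. Recall that $W$ computes $\rho$, $I$ and every $\lambda_i^+$ correctly. Applying (P3) inside $W$, we get a club $C\subseteq\rho$ and a sequence $\vec f=\langle f_\beta\mid\beta<\gamma\rangle$, both in $W$, such that $W$ regards $\vec f$ as a scale in $\prod_{i\in C}\lambda_i^+$. Extend each $f_\beta$ by $0$ outside $C$.

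Now $\vec f$ is a $(\gamma,\rho)$-chain, and $(1,(\vec f,g_*))$ is a $\theta$-input in $W$. By Lemma \ref{limits}, $\vec f$ has a limit $f$ in $V$ which is the pointwise supremum of at most $\kappa$ of the $f_\beta$. So $f(i)<\lambda_i^+$ for all $i$. Let $h=f^{g_*}$. By \eqref{closed}, $h\in W$. Also $h(j)<\lambda_j^+$ for all $j<\rho$, because $h(j)$ is the supremum of at most $\rho$ ordinals below $\lambda_j^+$, and $\rho<\lambda_j^+$.

For $i\in I$, let $h'(i)$ be the least $\alpha<\lambda_i^+$ such that $h(j)<g^i_\alpha(j)$ for all large $j\in d_i$. Let $h'(i)=0$ for $i\notin I$. Then $h'\in W$, since it is defined from $h$ and $g_*$. So some $f_\beta$ dominates $h'$ on a final segment of $C$. As $f_\beta\le^*f$, we get $h'(i)\le f(i)$ for all large $i\in C$.

For each large $i\in C\cap I$ we can therefore pick $j_i\in d_i$ with
\[
h(j_i)<g^i_{f(i)}(j_i)=g_*(i,f(i),j_i).
\]
The map $i\mapsto j_i$ is regressive on a stationary subset of $\rho$. By Fodor's lemma in $V$, it takes some value $j$ on an unbounded set. By the definition of $f^{g_*}$, this gives $f^{g_*}(j)\ge h(j)+1$. That contradicts $h=f^{g_*}$.
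\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
The claims about $\lambda$ are Lemma \ref{lambdabound}. The choice of $B$ gives $A\in W$ and clause (1). Clause (2) is Lemma \ref{small}.

For clause (3), let $\alpha$ be regular in $W$ with $\kappa<\alpha\le(\lambda^+)^W$, and let $\vec C\in W$ be coherent of length $\alpha$. We have $\kappa<\cf\alpha\le\lambda^+$, by clause (1) if $\alpha\le\lambda$ and by Lemma \ref{cover} otherwise. So $(0,\vec C)$ is a $\theta$-input. By Lemma \ref{threads}, $\vec C$ has a thread, and by \eqref{closed} the thread is in $W$.
\end{proof}

\subsection{GETTING A MODEL OF $\Treg$}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\lambda^+<\aleph_{\kappa^{+5}}$, the hypothesis covers all regular $\alpha$ with $\kappa<\alpha\le\min\{2^\kappa,\lambda\}^+$. If $2^\kappa\le\lambda$, then Theorem \ref{trang} applies directly. So assume $\lambda<2^\kappa$. Then Theorem \ref{transfer} applies.

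Let $x$ be a real of $V[G]$, and let $\dot x\in V$ be a nice $\Col(\omega,\kappa)$-name for it. Choose $A\subseteq\kappa$ coding $\dot x$ and an enumeration of ${}^\omega\kappa$ in order type $\kappa$. Let $W\ni A$ be given by Theorem \ref{transfer}. Then $W$ contains all reals of $V$. In $W$, we have $\kappa^\omega=\kappa$ and $2^\kappa\le\lambda$, and every regular cardinal in $[\kappa^+,(2^\kappa)^+]$ is threadable.

Apply Theorem \ref{trang} in $W$. It gives a transitive model of $\Treg$ containing $\OR$ and $\RR^W=\RR$. Since $G$ is $W$-generic, it also gives one containing $\OR$ and all reals of $W[G]$, among them $x$.
\end{proof}

\begin{remark}\label{strict}
The hypothesis of Theorem \ref{main} can hold while that of Theorem \ref{trang} fails at every cardinal. Suppose $\delta$ is supercompact. Pass to $L[Z]$, where $Z$ is a set of ordinals coding a rank initial segment of $V$ that contains a witness to the $\aleph_{\delta^{+4}}$-supercompactness of $\delta$. By Jensen's theorem, there is a cardinal $\mu_0$ such that $\square_\mu$ holds in $L[Z]$ for all $\mu\ge\mu_0$. Force with $\Col(\omega_1,{<}\delta)\times\Add(\omega_1,\mu_0)$.

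In the extension $\mathsf{CH}$ holds and $\delta=\omega_2$. A coherent sequence of regular length $\alpha\in[\omega_2,\aleph_{\omega_6})$ depends on at most $\alpha$ coordinates of the second factor. The usual lifting of an $\alpha$-supercompactness embedding threads it in a countably closed extension, and such extensions add no threads. So Theorem \ref{main} applies with $\kappa=\omega_1$. But $2^{\kappa'}\ge\mu_0$ for every uncountable $\kappa'$, so $(2^{\kappa'})^+$ is never threadable.
\end{remark}

\section{QUESTIONS AND OPEN PROBLEMS}\label{secquestions}

The proof shows that the hypothesis of Theorem \ref{main} yields an inner model of the hypothesis of Theorem \ref{trang}. So the two are equiconsistent. In particular, a proof of \cite[Conjecture 4.1]{Trang}, which asks for $\LSA$ from the latter, would give the consistency of $\LSA$ from the former.

We have not reached the shortest interval one could hope for. Lemma \ref{cover} needs $\lambda$ to be singular, since it uses $\rho<\lambda_j^+$, and the count in Lemma \ref{rich} needs $\cf\lambda>\tau$.

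\begin{question}
Suppose $\kappa^\omega=\kappa$, and $\kappa^+$ and $\kappa^{++}$ are threadable. Is there a model of $\Treg$, with no assumption on $2^\kappa$?
\end{question}

We have also not removed the assumption $\kappa^\omega=\kappa$. Theorem \ref{transfer} does not use it, but the model $W$ may have $\lambda$ many reals if $V$ does. Question 4.3 of \cite{Trang} asks whether threadability of the regular cardinals in $[\omega_2,(2^{\aleph_2})^+]$ gives a model of $\Treg$. Theorem \ref{trang} answers this positively when $2^{\mathfrak c}\le2^{\aleph_2}$, where $\mathfrak c=2^{\aleph_0}$. Theorem \ref{main}, with $\kappa=\mathfrak c$, does so whenever $\aleph_{\mathfrak c^{+5}}\le2^{\aleph_2}$. The general case remains open, as does the following.

\begin{question}
Suppose every regular cardinal in $[\omega_2,\aleph_{\omega_6})$ is threadable. Is there a model of $\Treg$, with no assumption on $2^{\aleph_0}$?
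\end{question}

\small
\begin{thebibliography}{99}

\bibitem{AM}
U.~Abraham and M.~Magidor.
\newblock Cardinal arithmetic.
\newblock In {\em Handbook of Set Theory}, pages 1149--1227. Springer, 2010.

\bibitem{BCGHP}
T.~Benhamou, J.~Cummings, G.~Goldberg, Y.~Hayut, and A.~Poveda.
\newblock Compactness phenomena in HOD and the optimality of Magidor's covering theorem.
\newblock arXiv:2608.24190, 2026.

\bibitem{BLSnairian}
D.~Blue, P.~Larson, and G.~Sargsyan.
\newblock Nairian models.
\newblock arXiv:2501.18958, 2025.

\bibitem{BLS}
D.~Blue, P.~Larson, and G.~Sargsyan.
\newblock The failure of square at all uncountable cardinals is weaker than a Woodin limit of Woodin cardinals.
\newblock arXiv:2602.13077, 2026.

\bibitem{JSSS}
R.~Jensen, E.~Schimmerling, R.~Schindler, and J.~R. Steel.
\newblock Stacking mice.
\newblock {\em J. Symbolic Logic}, 74(1):315--335, 2009.

\bibitem{KMV}
J.~Kennedy, M.~Magidor, and J.~V\"a\"an\"anen.
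\newblock Inner models from extended logics: Part 1.
\newblock {\em J. Math. Log.}, 21(2), 2021.

\bibitem{LSA}
G.~Sargsyan and N.~Trang.
\newblock {\em The Largest Suslin Axiom}.
\newblock Cambridge University Press, 2024. arXiv:2112.04396.

\bibitem{Schimmerling}
E.~Schimmerling.
\newblock Coherent sequences and threads.
\newblock {\em Adv. Math.}, 216(1):89--117, 2007.

\bibitem{Shelah}
S.~Shelah.
\newblock {\em Cardinal Arithmetic}, volume~29 of {\em Oxford Logic Guides}.
\newblock Oxford University Press, 1994.

\bibitem{Steel}
J.~R. Steel.
\newblock $\PFA$ implies $\mathsf{AD}^{L(\RR)}$.
\newblock {\em J. Symbolic Logic}, 70(4):1255--1296, 2005.

\bibitem{Todorcevic}
S.~Todor\v cevi\'c.
\newblock A note on the proper forcing axiom.
\newblock In {\em Axiomatic Set Theory}, volume~31 of {\em Contemp. Math.}, pages 209--218. Amer. Math. Soc., 1984.

\bibitem{Trang}
N.~Trang.
\newblock $\PFA$ and guessing models.
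\newblock {\em Israel J. Math.}, 215:607--667, 2016. arXiv:1608.05726.

\bibitem{Weiss}
C.~Wei{\ss}.
\newblock The combinatorial essence of supercompactness.
\newblock {\em Ann. Pure Appl. Logic}, 163(11):1710--1717, 2012.

\end{thebibliography}
\end{document}
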